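\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\Q{{\mathbb Q}}
\def\Tr{{\mathcal T}}
\def\Pol{{\mathcal P}}
\def\ov{\overline}


\begin{document}

\title[The spectral extension property]{Unique uniform norms, $t$-analytic sets and the spectral extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 46J10; Secondary 46J20, 46H40}
\keywords{Banach function algebras; unique uniform norm; spectral extension property; weak regularity; $t$-analytic sets; $k$-hulls}

\begin{abstract}
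We show that a Banach function algebra with exactly one uniform norm need not have the spectral extension property. This settles a problem left open by Bhatt and Dedania. Our example is built from $t$-analytic sets. It is weakly regular, and yet it embeds continuously in a Banach algebra with a single character. For uniform algebras, and more generally for closed subalgebras of regular Banach function algebras, we prove that the two properties are equivalent. We also answer three questions of Feinstein and Somerset on the hull-kernel topology.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to apply the $t$-analytic sets of Feinstein and Mortini \cite{fm} to a problem on incomplete norms left open by Bhatt and Dedania \cite{bd1}: if a semisimple commutative Banach algebra has only one uniform norm, must every algebra norm on it dominate the spectral radius? The answer will be yes for uniform algebras and no in general.

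Our algebras are complex, commutative and unital. The space of characters of a Banach algebra $A$, with the Gelfand topology, is written $M(A)$. When $A$ is semisimple, we identify its elements with their Gelfand transforms and speak of a \emph{Banach function algebra}. Thus all our Banach function algebras are natural. We write $\|f\|_E$ for the supremum of $|f|$ over a set $E$, so that the spectral radius of $f\in A$ is $\|f\|_{M(A)}$. If this is the norm of $A$, then $A$ is a \emph{uniform algebra}. The Shilov boundary is denoted by $\partial A$, and the open unit disk by $\D$.

By an \emph{algebra norm} on $A$ we mean any submultiplicative norm $q$. It is not assumed to be complete, or to be continuous with respect to the given norm. The character space of the completion of $(A,q)$ may be identified with the non-empty compact set $K_q\subseteq M(A)$ of all $q$-continuous characters. Hence
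\begin{equation}\label{radius}
\lim_{n\to\infty}q(f^n)^{1/n}=\|f\|_{K_q}\qquad(f\in A).
\end{equation}

The general theory that we need can be found in the books of Dales \cite{dales}, Gamelin \cite{gam} and Kaniuth \cite{kan}.

\section{Incomplete norms and partial regularity: the definitions}

\subsection{Uniform norms and the spectral extension property}

An algebra norm $q$ is called \emph{uniform} if $q(f^2)=q(f)^2$ for all $f$. On a Banach function algebra the spectral radius is such a norm.

\begin{definition}
Let $A$ be a Banach function algebra.
\begin{enumerate}
\item $A$ has the \emph{unique uniform norm property} (UUNP) if the spectral radius is its only uniform norm.
\item $A$ has the \emph{spectral extension property} (SEP) if $q(f)\ge\|f\|_{M(A)}$ for every algebra norm $q$ and every $f\in A$.
\item $A$ is \emph{weakly regular} if, for every non-empty open set $W\subseteq M(A)$, some non-zero $f\in A$ vanishes outside $W$.
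\item $A$ is \emph{regular} if, for every open set $W\subseteq M(A)$ and every $x\in W$, some $f\in A$ vanishes outside $W$ but not at $x$.
\end{enumerate}
\end{definition}

The SEP says that spectral radii do not change when $A$ is embedded, as an algebra, in another Banach algebra. Kaplansky \cite{kap} proved it for $C(X)$, and Rickart \cite{ri} for regular Banach function algebras. It was studied systematically by Meyer \cite{mey}. The UUNP was investigated by Bhatt and Dedania \cite{bd1,bd2}, and an account of both properties is given in \cite[Chapter 4]{kan}. More recently, J.~J. Dabhi and P.~A. Dabhi \cite{dd26} showed that there is either one uniform norm or uncountably many, and that there are largest closed ideals with each of the two properties.

The following facts are known from \cite{bd1,bd2}. We include the short proofs.

\begin{proposition}\label{known}
Let $A$ be a Banach function algebra.
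\begin{enumerate}
\item If $A$ has the SEP, or if $A$ is weakly regular, then $A$ has the UUNP.
\item If $A$ has the UUNP and $U$ is a non-empty, relatively open subset of $\partial A$, then some non-zero $f\in A$ vanishes on $\partial A\setminus U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{radius}, a uniform norm $q$ satisfies $q(f)=\|f\|_{K_q}\le\|f\|_{M(A)}$. The SEP gives the reverse inequality. Also, no non-zero function vanishes on $K_q$, so weak regularity forces $K_q=M(A)$.

(2) Otherwise $\|\cdot\|_{\partial A\setminus U}$ is a uniform norm. It differs from the spectral radius, by the minimality of $\partial A$.
\end{proof}

Whether the UUNP implies the SEP was left open in \cite{bd1}. To our knowledge this has remained undecided, even for uniform algebras, and even when the UUNP is strengthened to weak regularity.

\subsection{$k$-hulls and $t$-analyticity}

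A subset of $M(A)$ is \emph{hull-kernel closed} if it is the common zero set of a family of functions in $A$. These are the closed sets of the hull-kernel topology. Topological terms without this qualification refer to the Gelfand topology.

\begin{definition}
Let $A$ be a Banach function algebra and let $x\in M(A)$.
\begin{enumerate}
\item The \emph{$k$-hull} $k_A(x)$ is the common zero set of the functions in $A$ that vanish near $x$. We call $x$ an \emph{$R$-point} if $k_A(x)=\{x\}$.
\item $x$ is a \emph{separated point} if for every $y\ne x$ there are $f,g\in A$ with $fg=0$, $f(x)\neq0$ and $g(y)\ne0$.
\end{enumerate}
\end{definition}

The $R$-points are the regularity points of type two of \cite{fm}. In (2) the function $g$ vanishes near $x$, so every separated point is an $R$-point. The algebra is regular precisely when all points are $R$-points.

Feinstein and Somerset \cite{fs} raised the following three questions.\footnote{In the arXiv version of \cite{fs} they appear after Theorem 2.3, at the start of Section 4, and after Theorem 2.4, respectively.}
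\begin{enumerate}
\item[(a)] If $A$ is weakly regular and $M(A)$ is metrizable, must there be a dense $G_\delta$-set of separated points?
\item[(b)] Can exactly one point of $M(A)$ fail to be an $R$-point?
\item[(c)] Can a non-regular $A$ have a second countable, or even a first countable, hull-kernel topology?
\end{enumerate}
They gave examples for (b) and (c) among algebras that are not natural, and they showed that (b) is impossible for uniform algebras. Question (a) is tied to our main problem by the classical argument for regular algebras, in the following pointwise form.

\begin{obs}\label{separated}
Every separated point belongs to $K_q$, for every algebra norm $q$. In particular, $A$ has the SEP if the separated points are dense in $M(A)$.
\end{obs}

\begin{proof}
Suppose that $x\notin K_q$ is separated. By compactness there are $f_i,g_i\in A$, $1\le i\le n$, such that $f_ig_i=0$, $f_i(x)\ne0$, and the $g_i$ have no common zero on $K_q$. The $g_i$ then generate the unit ideal in the completion of $(A,q)$. Each of them annihilates $f_1\cdots f_n$, so this product is zero. This is absurd, as it does not vanish at $x$.
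\end{proof}

A weakly regular algebra without the SEP must therefore combine functions of arbitrarily small support with a shortage of separated points. The tool for producing this shortage comes from \cite{fm}.

\begin{definition}
A set $E\subseteq M(A)$ is \emph{$t$-analytic} if any $f\in A$ which is zero on some non-empty, relatively open part of $E$ is zero on all of $E$.
\end{definition}

Such a set lies in the $k$-hull of each of its points \cite[Proposition 4.4]{fm}. Moreover, two $t$-analytic sets can be glued so that vanishing passes from the first to the second, but not back \cite[Example 4.3]{fm}. Our main construction repeats a one-way gluing of this kind along an infinite tree.

\subsection{Scheme of the paper}

In Section \ref{positive} we prove that the UUNP and the SEP are equivalent for closed subalgebras of regular Banach function algebras, and so for all uniform algebras.

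Section \ref{tree} contains the main result, Theorem \ref{main}: there is a weakly regular Banach function algebra with an algebra norm $q$ for which $K_q$ is a single point. Its uniform closure is weakly regular and has no $R$-points at all, which answers (a) in the negative.

In Section \ref{solitary} we apply an identity principle to the jets of functions along an arc. This yields one algebra that answers both (b) and (c) in the affirmative. Two remaining questions are stated in Section \ref{questions}.

\section{The spectral extension property for uniform algebras}\label{positive}

In this section $A$ is a closed unital subalgebra of a regular Banach function algebra $R$. For a uniform algebra one may take $R=C(M(A))$.

\begin{lemma}\label{local}
Let $f,h\in A$ and $c>0$. Suppose that $|h|\le c$ at every point of $\partial A$ where $f$ is not zero. Then $\limsup_n\|h^nf\|^{1/n}\le c$.
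\end{lemma}

\begin{proof}
We may assume that $f\neq0$. We have $\|h^nf\|_{M(A)}=\|h^nf\|_{\partial A}\le c^n\|f\|_{\partial A}$. Characters of $R$ restrict to characters of $A$, so $|h(y)|^n|f(y)|\le c^n\|f\|_{\partial A}$ for all $y\in M(R)$ and all $n$. Hence $|h|\le c$ on the closed support $S$ of $f$ in $M(R)$.

Let $I$ be the ideal of all functions in $R$ vanishing on $S$. Then $If=\{0\}$, and so $\|h^nf\|\le\|h^n+I\|\,\|f\|$. Since $R$ is regular, $M(R/I)=S$. Therefore $\|h^n+I\|^{1/n}\to\|h\|_S\le c$.
\end{proof}

Discontinuous norms are handled by a gliding hump, in the manner of Bad\'e and Curtis \cite{bc}.

\begin{theorem}\label{uniform}
A closed unital subalgebra $A$ of a regular Banach function algebra has the SEP if and only if it has the UUNP. In particular, this holds for every uniform algebra.
\end{theorem}

\begin{proof}
One implication is in Proposition \ref{known}. Suppose that $A$ has the UUNP, but that $q(g)<\|g\|_{M(A)}$ for some algebra norm $q$ and some $g\in A$. Choose $x\in\partial A$ with $|g(x)|=\|g\|_{M(A)}$. Replacing $g$ by a high power of $g/g(x)$, we may assume that $g(x)=1$ and $q(g)\le1/4$.

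Put $h=1-g$. In the completion $B$ of $(A,q)$ the element $h$ is invertible, and $h^{-1}$ has spectral radius at most $4/3$. Let
\[
U=\{y\in\partial A:|h(y)|<1/2\},
\]
a relatively open set containing $x$. By Lemma \ref{local},
\begin{equation}\label{decay}
q(h^{-n})\,\|h^nf\|\to0\quad\text{for every $f\in A$ vanishing on $\partial A\setminus U$.}
\end{equation}

{\it Case 1: $U$ is finite.} Then $x$ is isolated in $\partial A$. Proposition \ref{known} gives a non-zero $f\in A$ vanishing on $\partial A\setminus\{x\}$. As $h(x)=0$, we have $hf=0$. This contradicts the invertibility of $h$ in $B$.

{\it Case 2: $U$ is infinite.} Being an infinite Hausdorff space, $U$ contains pairwise disjoint, non-empty open sets $U_1,U_2,\dots$. Choose non-zero $f_j\in A$ vanishing on $\partial A\setminus U_j$. Then $f_if_j=0$ for $i\ne j$, and $f_j^2\ne0$. Put $c_j=j\,q(f_j)/q(f_j^2)$. By \eqref{decay} there are integers $n_j\ge1$ such that
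\[
a=\sum_{j=1}^\infty c_j\,q(h^{-n_j})\,h^{n_j}f_j
\]
converges absolutely in $A$. Multiplying by $f_j$ in $A$, and then by $h^{-n_j}$ in $B$, we get
\[
c_j\,q(h^{-n_j})\,f_j^2=h^{-n_j}af_j .
\]
Hence $c_j\,q(f_j^2)\le q(a)\,q(f_j)$. This says that $q(a)\ge j$ for every $j$, which is impossible.
\end{proof}

The extension property in the next statement is the multiplicative Hahn--Banach property considered in \cite{mey}.

\begin{corollary}
A uniform algebra $A$ is weakly regular if and only if each of its characters extends to a character of every Banach algebra $B$ containing $A$ as a unital subalgebra.
\end{corollary}

\begin{proof}
Let $A$ be weakly regular. Then $\partial A=M(A)$, and $A$ has the SEP by Theorem \ref{uniform}. So the image of $M(B)$ in $M(A)$ is a closed boundary for $A$, and must be all of $M(A)$. If $A$ is not weakly regular, it embeds by restriction in $C(E)$ for some proper closed set $E\subset M(A)$. The characters outside $E$ do not extend to $C(E)$.
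\end{proof}

\section{A weakly regular algebra without the spectral extension property}\label{tree}

\begin{theorem}\label{main}
There is a separable, weakly regular Banach function algebra $A$ whose character space contains a copy of $\ov\D$ with the following property. For every $\zeta\in\D$ there is a continuous algebra norm $q$ on $A$ such that
\[
\lim_{n\to\infty}q(f^n)^{1/n}=|f(\zeta)|\qquad(f\in A).
\]
In particular, $A$ has the UUNP but not the SEP, and no character of $A$ is continuous for all algebra norms.
\end{theorem}

Near every point we shall attach a new polydisk, carrying a new variable of small support. The norm will also record the Taylor coefficients with respect to this variable on all the earlier polydisks. It does so with weights too small to create further characters. In this way a function can vanish near a point and still have non-zero Taylor coefficients there, a phenomenon that goes back to Kallin's non-local algebra \cite{kal}.

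\subsection{The building blocks}

Let $\Tr$ be the tree of finite sequences of positive integers. Its root $o$ is the empty sequence. We write $u\le v$ if $u$ is an initial segment of $v$, and $v^-$ for the parent of $v\neq o$. To each node $v$ we assign a complex variable $z_v$. Let $\Pol_v$ be the algebra of polynomials in the variables $z_u$, $u\le v$, and let $\C^v$ be the corresponding coordinate space. Thus $\C^v=\C^{v^-}\times\C$.

A \emph{polydisk} will mean a product of closed disks of positive radii. Put $\Delta_o=\ov\D$. Suppose that the polydisk $\Delta_u\subseteq\C^u$ has been defined. Consider the polydisks contained in $\Delta_u$ whose radii are rational and whose centers have coordinates in $\Q+i\Q$. Enumerate them as $E_v$, where $v$ runs through the children of $u$, and put
\[
\Delta_v=E_v\times\ov\D\subseteq\C^v .
\]
Every non-empty, relatively open subset of $\Delta_u$ contains $E_v$ for infinitely many children $v$ of $u$.

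We define a norm on each $\Pol_v$ by induction. Let $\|f\|_o=\|f\|_{\Delta_o}$. For $v\ne o$ and $f=\sum_k a_k(f)z_v^k$ with $a_k(f)\in\Pol_{v^-}$, let
\begin{equation}\label{norm}
\|f\|_v=\max\Big\{\|f\|_{\Delta_v},\ \sum_{k\ge0}\frac{\|a_k(f)\|_{v^-}}{k!}\Big\}.
\end{equation}
These are algebra norms, since $(j+k)!\ge j!\,k!$. Let $B_v$ be the completion of $\Pol_v$. Then $B_o$ is the disk algebra. For $a\in\Pol_{v^-}$ we have $\|a\|_{\Delta_v}=\|a\|_{E_v}\le\|a\|_{v^-}$, so $B_{v^-}$ is isometrically contained in $B_v$.

By continuity, each $f\in B_v$ determines a continuous function on $\Delta_v$ which is holomorphic in the interior. For $v\neq o$ it also determines coefficients $a_k(f)\in B_{v^-}$, and \eqref{norm} remains valid. Moreover,
\begin{equation}\label{taylor}
f(\xi,w)=\sum_{k\ge0}a_k(f)(\xi)\,w^k\qquad(\xi\in E_v,\ w\in\D).
\end{equation}
Indeed, the $k$-th Taylor coefficient of $f(\xi,\cdot)$ and the number $a_k(f)(\xi)$ depend continuously on $f$, and they agree for polynomials.

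\begin{lemma}\label{identity}
If $f\in B_v$ vanishes on a non-empty, relatively open subset of $\Delta_v$, then $f=0$ in $B_v$.
\end{lemma}

\begin{proof}
By the identity principle, $f$ vanishes on $\Delta_v$. This settles the case $v=o$. If $v\ne o$, then \eqref{taylor} shows that each $a_k(f)$ vanishes on $E_v$, which has interior points in $\Delta_{v^-}$. By induction $a_k(f)=0$ for all $k$. Hence $\|f\|_v=0$ by \eqref{norm}.
\end{proof}

\begin{lemma}\label{characters}
Let $\varphi$ be a character of $B_v$. If $v=o$ or $\varphi(z_v)\ne0$, then the point $(\varphi(z_u))_{u\le v}$ lies in $\Delta_v$.
\end{lemma}

\begin{proof}
The case $v=o$ is clear. Let $v\ne o$ and $a\in\Pol_{v^-}$. Then
\[
\|(az_v)^n\|_v=\max\{\|a\|_{E_v}^n,\ \|a^n\|_{v^-}/n!\},
\]
so $az_v$ has spectral radius $\|a\|_{E_v}$. Applying this to $a^m$ gives
\[
|\varphi(a)|^m|\varphi(z_v)|\le\|a\|_{E_v}^m\qquad(m\ge0).
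\]
Hence $|\varphi(z_v)|\le1$. Since $\varphi(z_v)\ne0$, we also get $|\varphi(a)|\le\|a\|_{E_v}$. Taking for $a$ the functions $z_u-c_u$, where $(c_u)$ is the center of $E_v$, we see that $(\varphi(z_u))_{u\le v^-}\in E_v$.
\end{proof}

Now fix $\zeta\in\D$, and define seminorms on the algebras $B_v$ by
\[
q_o(f)=\sum_{k\ge0}\frac1{k!}\Big|\frac{f^{(k)}(\zeta)}{k!}\Big|,\qquad
q_v(f)=\sum_{k\ge0}\frac{q_{v^-}(a_k(f))}{k!}\quad(v\ne o).
\]

\begin{lemma}\label{qv}
Each $q_v$ is an algebra norm on $B_v$, and $q_v\le C\|\cdot\|_v$ with a constant $C$ independent of $v$. If $u\le v$, then $q_v=q_u$ on $B_u$. Moreover,
\[
q_o\big((z_o-\zeta)^n\big)=1/n!\quad\text{and}\quad q_v(z_v^n)=1/n!\quad(v\ne o).
\]
\end{lemma}

\begin{proof}
Cauchy's estimates give $q_o\le C\|\cdot\|_o$ with $C=\exp(1/(1-|\zeta|))$. By \eqref{norm}, this bound passes from $v^-$ to $v$ with the same $C$. Submultiplicativity follows from the product rule for power series and $(j+k)!\ge j!\,k!$.

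Clearly $q_o$ is a norm. Suppose that $q_{v^-}$ is a norm and that $q_v(f)=0$. Then all $a_k(f)$ are zero, so $f$ vanishes on $\Delta_v$ by \eqref{taylor}. Hence $f=0$. The remaining assertions are immediate from the definitions.
\end{proof}

\subsection{The algebra}

Put $I_o=B_o$. For $v\ne o$, the map $a_0$ is a continuous homomorphism of $B_v$ onto $B_{v^-}$ which fixes $B_{v^-}$. Let $I_v$ be its kernel. It is the closure of $z_v\Pol_v$, and $B_v=B_{v^-}\oplus I_v$. Define
\[
A=\Big\{f=(f_v)_{v\in\Tr}:\ f_v\in I_v,\ \ \|f\|=\sum_{v}\|f_v\|_v<\infty\Big\}.
\]
We multiply elements of $I_u$ and $I_v$ as follows. If $u\le v$, their product is formed in $B_v$, and it lies in $I_v$. If $u$ and $v$ are incomparable, their product is zero.

This rule is associative. If three nodes form a chain, all products are formed in one algebra $B_v$. If they do not, both ways of bracketing give zero, because the predecessors of any node form a chain. Since the inclusions $B_u\subseteq B_v$ are isometric, the product extends to $A$ and makes it a commutative Banach algebra with identity $1\in I_o$. The algebra $A$ is generated by $1$ and the elements $z_v\in I_v$, so it is separable.

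The subalgebra $\bigoplus_{u\le v}I_u$ of $A$ is isomorphic to $B_v$. The remaining summands span a closed ideal. Hence
\[
\pi_v:A\to B_v,\qquad \pi_v(f)=\sum_{u\le v}f_u,
\]
is a continuous homomorphism.

We identify $x\in M(A)$ with the family of coordinates $x_v=x(z_v)$. Then $M(A)$ is a compact subset of $\C^\Tr$ with the product topology, and in particular it is metrizable. Each $\xi\in\Delta_v$ gives the character $f\mapsto\pi_v(f)(\xi)$. Its coordinates are those of $\xi$ at the nodes $u\le v$, and zero elsewhere. In this way we regard $\Delta_v$ as a subset of $M(A)$. Note that $E_v\times\{0\}\subseteq\Delta_v$ is then identified with $E_v\subseteq\Delta_{v^-}$.

\begin{proposition}\label{weak}
The algebra $A$ is semisimple. For every non-empty open set $W\subseteq M(A)$ there is a node $v$ such that $z_v$ vanishes outside $W$. In particular, $A$ is weakly regular.
\end{proposition}

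\begin{proof}
Suppose that $f\in A$ vanishes on every $\Delta_v$. Then $\pi_v(f)=0$ for every $v$, by Lemma \ref{identity}, and so $f=0$. Thus $A$ is semisimple.

From the definition of the product and Lemma \ref{characters} we have, for $y\in M(A)$,
\begin{equation}\label{support}
y_v\ne0\ \Longrightarrow\ (y_w)_{w\le v}\in\Delta_v\ \text{ and }\ y_w=0\text{ for all $w$ incomparable with $v$.}
\end{equation}

Let $x\in W$. Choose $\delta>0$ and a finite set $F\subseteq\Tr$ such that $W$ contains every $y\in M(A)$ with $|y_w-x_w|<\delta$ for all $w\in F$. We may assume that $F$ contains $o$ and all predecessors of its members.

The nodes $w\in F$ with $x_w\ne0$, together with $o$, form a chain. Let $u$ be its largest element. Then $\xi=(x_w)_{w\le u}$ lies in $\Delta_u$, and $x_w=0$ for all $w\in F$ with $w\not\le u$. Choose a child $v\notin F$ of $u$ such that all points of $E_v$ differ from $\xi$ by less than $\delta$ in each coordinate.

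Now let $y\in M(A)$ with $y_v\ne0$, and let $w\in F$. If $w\le u$, then $|y_w-x_w|<\delta$ by \eqref{support}. If $w\not\le u$, then $w$ is incomparable with $v$, because $F$ contains neither $v$ nor any of its descendants. In that case $y_w=0=x_w$. Hence $y\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{weak} and \ref{known}, $A$ is a separable, weakly regular Banach function algebra with the UUNP. Given $\zeta\in\D\subseteq\Delta_o$, put
\[
q(f)=\sum_{v\in\Tr}q_v(f_v)\qquad(f\in A).
\]
By Lemma \ref{qv}, this is a norm and $q\le C\|\cdot\|$. The same lemma gives $q(f_ug_v)\le q_u(f_u)\,q_v(g_v)$ for all $u$ and $v$. Summing, we see that $q$ is submultiplicative.

The elements $z_o-\zeta$ and $z_v$, $v\neq o$, are quasinilpotent with respect to $q$. So every $x\in K_q$ satisfies $x_o=\zeta$ and $x_v=0$ for $v\ne o$. Hence $K_q=\{\zeta\}$, and \eqref{radius} gives the stated formula.

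Finally, $f=(z_o-\zeta)^2$ satisfies $q(f)=1/2<1\le\|f\|_{M(A)}$. Thus the SEP fails.
\end{proof}

\subsection{The uniform closure}

Let $\ov A$ be the closure of $A$ in $C(M(A))$. It is a uniform algebra with the same character space as $A$. The following theorem answers question (a).

\begin{theorem}\label{noR}
The separable uniform algebra $\ov A$ is weakly regular, and $\Delta_o\subseteq k_{\ov A}(x)$ for every $x\in M(A)$. Consequently $\ov A$ has no $R$-points and no separated points.
\end{theorem}

\begin{proof}
Weak regularity is inherited from $A$. Functions in $\ov A$ are holomorphic in the interior of each polydisk $\Delta_v$, so all these sets are $t$-analytic for $\ov A$.

Let $f\in\ov A$ vanish on a non-empty open set $W$. By Proposition \ref{weak}, there is a node $v$ such that $W$ contains all points of $\Delta_v$ with $z_v\ne0$. Hence $f$ vanishes on $\Delta_v$. If $v\ne o$, it follows that $f$ vanishes on $E_v$, and therefore on the $t$-analytic set $\Delta_{v^-}$. After finitely many such steps we find that $f$ vanishes on $\Delta_o$.
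\end{proof}

By Theorem \ref{uniform}, $\ov A$ does have the SEP. So the sufficient condition in Observation \ref{separated} is far from necessary. We also see that a weakly regular algebra need not inherit the SEP from its uniform closure.

\section{An algebra with a single non-$R$-point}\label{solitary}

We now turn to questions (b) and (c).

\begin{theorem}\label{one}
There is a separable Banach function algebra $A$ such that
\[
M(A)=[0,1]\cup\{x_1,x_2,\dots\},
\]
where the $x_j$ are distinct isolated points converging to $0$, with the following property. A closed set $E\subseteq M(A)$ is hull-kernel closed if and only if it contains $[0,1]$ or contains only finitely many of the $x_j$.

Consequently, $k_A(0)=[0,1]$, every other point is an $R$-point, and the hull-kernel topology is second countable.
\end{theorem}

The model is the non-natural example in \cite{fs}, namely the disk algebra restricted to a convergent sequence. We need a substitute for the disk algebra which obeys an identity principle although its Gelfand transforms form a regular algebra.

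\subsection{An identity principle for jets}

We use norms of the type introduced by Dales and Davie \cite{dd}, on an arc with a dense set of corners. Let $c_1=0,c_2,c_3,\dots$ be the rationals in $[0,1)$, and put
\[
\gamma(t)=(\gamma_i(t))_{i\ge1},\qquad \gamma_i(t)=2^{-i}\max\{t-c_i,0\}\qquad(0\le t\le1).
\]
Let $\ell_0=1$, $\ell_k=\prod_{j=1}^k\log(j+2)$ and $M_k=k!\,\ell_k$. Then $\ell_{j+k}\ge\ell_j\ell_k$ and $\ell_k^{1/k}\to\infty$. The ratios $\mu_k=M_k/M_{k-1}=k\log(k+2)$ increase, and $\sum1/\mu_k=\infty$.

For a polynomial $F$ in countably many variables and a finitely supported multi-index $\alpha$, put $F_\alpha=(\partial^\alpha F)\circ\gamma$. Define
\begin{equation}\label{jetnorm}
\beta_k(F,t)=\sup_{|\alpha|=k}|F_\alpha(t)|,\qquad
\|F\|=\sum_{k\ge0}\frac1{M_k}\max_{0\le t\le1}\beta_k(F,t).
\end{equation}
Leibniz's rule gives $\beta_k(FG,t)\le\sum_j\binom kj\beta_j(F,t)\beta_{k-j}(G,t)$. Since $M_k\ge\binom kjM_jM_{k-j}$, this is an algebra norm. Let $P$ be the completion.

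By continuity, each $F\in P$ has functions $F_\alpha\in C[0,1]$, the functions $\beta_k(F,\cdot)$ are continuous, and \eqref{jetnorm} remains valid. Furthermore,
\begin{equation}\label{integral}
\beta_k(F,t)\le\beta_k(F,s)+\int_s^t\beta_{k+1}(F,r)\,dr\qquad(0\le s\le t\le1).
\end{equation}
For polynomials this follows from the chain rule, because $\sum_i|\gamma_i'|\le1$ almost everywhere. The inequality is preserved under limits in $P$.

\begin{lemma}\label{jets}
\begin{enumerate}
\item If $E\subseteq[0,1]$ is closed and $t\in[0,1]\setminus E$, there is $F\in P$ with $F_0=0$ on $E$ and $F_0(t)\ne0$.
\item The characters of $P$ are the maps $F\mapsto F_0(t)$, $0\le t\le1$.
\item If $F\in P$ and $F_\alpha(0)=0$ for all $\alpha$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every continuous piecewise linear function with rational corners is a linear combination of $1$ and the $\gamma_i$.

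(2) Let $F$ be a polynomial and $\delta>0$. Let $m_\delta$ be the supremum of $|F|$ over the points which differ from some $\gamma(t)$ by at most $\delta$ in each coordinate. Cauchy's estimates give $\beta_k(F^n,t)\le k!\,\delta^{-k}m_\delta^n$. Hence
\[
\|F^n\|\le m_\delta^n\sum_{k\ge0}\frac1{\delta^k\ell_k},
\]
and the series converges. Letting $n\to\infty$ and then $\delta\to0$, we see that the spectral radius of $F$ is at most $\|F_0\|_{[0,1]}$. The functions $F_0$ are dense in $C[0,1]$. So every character of $P$ comes from a character of $C[0,1]$.

(3) We follow Bang's proof \cite{bang} of the Denjoy--Carleman theorem. Assume that $0<\|F\|\le1$, so that $\beta_k(F,t)\le M_k$. The function
\[
b(t)=\max_{k\ge0}\frac{\beta_k(F,t)}{e^kM_k}
\]
is continuous, vanishes at $0$, and is not identically zero. For all large $n$, let $t_n$ be the least $t$ with $b(t)=e^{-n}$. Then $t_{n+1}<t_n$, and $b\le e^{-n}$ on $[0,t_n]$.

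The $k$-th term in the definition of $b$ is at most $e^{-k}$. So the maximum at $t_n$ is attained for some $k\le n$. For this $k$, \eqref{integral} yields
\[
e^{-n}\le e^{-n-1}+(t_n-t_{n+1})\,e^{1-n}\mu_{k+1}.
\]
Thus $t_n-t_{n+1}\ge(e-1)e^{-2}/\mu_{n+1}$ for all large $n$. This contradicts $\sum1/\mu_n=\infty$.
\end{proof}

\subsection{Attaching a sequence}

We list the Taylor coefficients at $\gamma(0)=0$ by means of Bohr's correspondence between power series and Dirichlet series. Let $p_1,p_2,\dots$ be the primes. For $n=\prod p_i^{\alpha_i}$ put $d_n(F)=F_\alpha(0)/\alpha!$. These are bounded linear functionals on $P$, and
\[
d_n(FG)=\sum_{lm=n}d_l(F)\,d_m(G).
\]
By Lemma \ref{jets}(3), they all vanish only for $F=0$.

For $j\ge1$ put $D_j=\sum_{n\le j}\|d_n\|\ge1$, and choose $s_j>0$ so large that
\[
D_j^2\Big(\frac j{j+1}\Big)^{s_j}\le\frac1j .
\]
Define
\[
\rho_j=j^{-s_j},\qquad \lambda_j(F)=\sum_{n\le j}d_n(F)\,n^{-s_j}.
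\]
The difference $\lambda_j(F)\lambda_j(G)-\lambda_j(FG)$ is the sum of the terms $d_l(F)d_m(G)(lm)^{-s_j}$ with $l,m\le j<lm$. Hence
\begin{equation}\label{defect}
|\lambda_j(F)\lambda_j(G)-\lambda_j(FG)|\le\frac{\rho_j}{j}\,\|F\|\,\|G\|.
\end{equation}
Similarly, if $m\le j$ and $d_n(F)=0$ for all $n<m$, then
\begin{equation}\label{leading}
|m^{s_j}\lambda_j(F)-d_m(F)|\le D_j\Big(\frac m{m+1}\Big)^{s_j}\|F\|\le\frac{\|F\|}{j}.
\end{equation}
The case $m=1$ applies to every $F$. It shows that $|\lambda_j(F)|\le2\|F\|$ and that $\lambda_j(F)\to F_0(0)$.

\begin{proof}[Proof of Theorem \ref{one}]
Let $A$ be the space of pairs $(F,f)$, where $F\in P$ and $f=(f_j)_{j\ge1}$ is a complex sequence such that $(f_j-\lambda_j(F))/\rho_j\to0$. With the norm
\[
\|(F,f)\|=\|F\|+\sup_j|f_j-\lambda_j(F)|/\rho_j
\]
it is a separable Banach space, isomorphic to $P\oplus c_0$. Writing $f_j=\lambda_j(F)+r_j$ and $g_j=\lambda_j(G)+r_j'$, we have
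\[
f_jg_j-\lambda_j(FG)=\big(\lambda_j(F)\lambda_j(G)-\lambda_j(FG)\big)+\lambda_j(F)r_j'+\lambda_j(G)r_j+r_jr_j'.
\]
By \eqref{defect}, $A$ is closed under coordinatewise multiplication, and this multiplication is continuous. So, after an equivalent renorming, $A$ is a unital Banach algebra.

Let $(F,f)\in A$ with $F\ne0$, and let $m$ be the least index with $d_m(F)\ne0$. Since $m^{s_j}\rho_j\le1$ for $j\ge m$, \eqref{leading} shows that $m^{s_j}f_j\to d_m(F)$. We conclude that
\begin{equation}\label{unique}
\text{if $(F,f)\in A$ and $f_j=0$ for infinitely many $j$, then $F=0$.}
\end{equation}

Let $e_j\in A$ be the pair consisting of $0$ and the $j$-th unit sequence. These idempotents span a dense subspace of the kernel of the surjection $A\to P$. A character which is non-zero at $e_j$ must be $x_j:(F,f)\mapsto f_j$, because $(F,f)e_j=f_je_j$. All other characters factor through $P$, and so correspond to the points of $[0,1]$, by Lemma \ref{jets}(2). The points $x_j$ are isolated, and $x_j\to0$ because $f_j\to F_0(0)$. By \eqref{unique}, $A$ is semisimple.

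We now determine the hull-kernel closed sets. A set containing $[0,1]$ is the common zero set of a family of the $e_j$. A closed subset of $[0,1]$ is hull-kernel closed, as is seen by using the $e_j$ and Lemma \ref{jets}(1). It remains so when finitely many points are added. Conversely, by \eqref{unique}, a hull-kernel closed set containing infinitely many $x_j$ contains $[0,1]$. This proves the stated description.

The set $k_A(x)$ is the intersection of the hull-kernel closures of the neighborhoods of $x$. Every $x\ne0$ has arbitrarily small closed neighborhoods containing at most one $x_j$, so $k_A(x)=\{x\}$. Every neighborhood of $0$ contains infinitely many $x_j$, while the neighborhoods $[0,1]\cup\{x_j:j\ge N\}$ are hull-kernel closed. Hence $k_A(0)=[0,1]$.

Finally, let $V$ run through a countable base for $[0,1]$. The sets $V\cup\{x_j:j\ge N\}$, together with the singletons $\{x_j\}$, form a countable base for the hull-kernel topology.
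\end{proof}

\section{Are there smaller counterexamples?}\label{questions}

The construction in Section \ref{tree} uses infinitely many generators and polydisks of unbounded dimension. Some complexity is unavoidable: a weakly regular algebra with character space $[0,1]$ is regular \cite[Corollary 3.4]{fs}, and so has the SEP. We do not know the answer to the following question.

\medskip

{\bf Q1} Does the UUNP imply the SEP for finitely generated Banach function algebras, or at least for singly generated ones?

\medskip

Theorem \ref{uniform} covers closed subalgebras of regular algebras, but its proof says nothing about their quotients. This suggests a second question.

\medskip

{\bf Q2} Does the UUNP imply the SEP for semisimple quotients of uniform algebras?

\end{document}
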